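\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\tg}{{\mathrm{TG}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ed}{{\hfill $\blacksquare$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Recognizing trace graphs in linear time]
{Recognizing trace graphs of closed braids\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiedler and Kurlin gave an algorithm comparing the trace graphs of two closed
$n$-braids of length $l$ up to isotopy and trihedral moves, with complexity
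$C(n/2)^{n^2/8}(6l)^{n^2-n+1}$. We lower this bound to $Cn(l+n)$.
More generally, arbitrary trace graphs are compared in time linear in the size
of their description, with a constant independent of the number of strands.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

\subsection{Motivation and summary}

When a closed braid is rotated around the core of a solid torus, the crossings
of its diagrams sweep out a \emph{trace graph} in a thickened torus.
Fiedler and Kurlin \cite{FK,FK2} proved that isotopy of closed braids
corresponds to two kinds of moves on trace graphs, trihedral and tetrahedral.
A tetrahedral move occurs when four points of the braid lie on a line in a
meridional disk. So the class of a trace graph up to trihedral moves is an
invariant of isotopies that avoid such quadrisecants.

For braids of length at most $l$ on $n$ strands, Theorem~1.5 of \cite{FK}
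compares these classes in time
$$C(n/2)^{n^2/8}(6l)^{n^2-n+1},$$
or $Cn(6l)^{n-1}$ if the closures are knots. We know of no later improvement.
Fast algorithms for invariants of conjugacy classes have since been found by
Bell and Webb \cite{BW}, Baroni \cite{Bar}, and Margalit, Strenner, Taylor and
Yurtta\c{s} \cite{MSTY}. Such invariants cannot solve our problem, because one
closed braid has trace graphs in different trihedral classes, see
Example~\ref{ex:Trivial}b.

We prove that \emph{trace graphs can be recognized up to isotopy and trihedral
moves in linear time, uniformly in the number of strands}, see
Theorem~\ref{thm:Main}. For braid words the complexity becomes $Cn(l+n)$,
whatever permutations the braids induce, see Corollary~\ref{cor:Words}.

Our scheme is to cancel vertices and then match cyclic words. It follows the
solution of the conjugacy problem in a fixed right-angled Artin group by Liu,
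Wrathall and Zeger \cite{LWZ} and by Crisp, Godelle and Wiest \cite{CGW}.
Trisecants of braids were treated as partially commuting letters by Manturov and
Nikonov \cite{MN}. Two further difficulties arise here. Firstly, the result of
cancellation is unique only up to certain \emph{slides} of circles without
vertices. This corrects \cite[Lemma~5.4]{FK}, and we classify trace graphs up
to slides in Proposition~\ref{prop:Classification}. Secondly, no correspondence
between the strands of the two graphs is given, and there is no time to try
the candidates one by one. Section~\ref{sect:Recognizing} tests them all at once.

\subsection{Basic definitions}

Let $n\geq3$. The trace graph $\tg(\hat\beta)$ of a generic closed $n$-braid
lies in $\T=[-1,1]_x\times S^1_z\times S^1_t$, where $S^1_z=\R/\Z$ and
$S^1_t=\R/2\pi\Z$. It consists of all $(x,z,t)$ such that the diagram of
$\hat\beta$ rotated through the angle $t$ has a crossing at $(x,z)$.
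The crossing has \emph{level} $k$ if it looks like $\sigma_k^{\pm1}$.

We always lift trace graphs to the universal cover $[-1,1]\times\R^2$. Put
$$\tau(x,z,t)=(-x,z,t+\pi),\qquad \zeta(x,z,t)=(x,z+1,t).$$
The group $H=\langle\tau,\zeta\rangle\cong\Z^2$ contains the covering group
$L=\langle\tau^2,\zeta\rangle$ with index 2.
The words \emph{up, down, height} refer to $z$, the words \emph{left, right}
to $t$, and \emph{over, under} to $x$.

\begin{definition}\label{def:TraceGraph}
A \emph{trace graph} on $n$ strands is an $H$-invariant graph
$G\subset[-1,1]\times\R^2$, finite modulo $H$, whose edges have levels in
$\{1,\dots,n-1\}$, such that
\begin{itemize}
\item $G$ is a union of \emph{trace lines}, which project diffeomorphically
onto the $z$-axis and meet only in triple vertices;
\item $\zeta$ preserves levels and $\tau$ replaces the level $k$ by $n-k$;
\item at a vertex, the three lower edges have levels $k,k',k$ from left to
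right and the three upper edges have levels $k',k,k'$, where $|k-k'|=1$;
\item the levels of two distinct points with the same $(z,t)$ differ by at
least 2, and the point of greater level is over the other one;
\item at a height without vertices, the levels met in a half-open $t$-interval
of length $\pi$ spell a reduced word for the permutation reversing $1,\dots,n$.
\end{itemize}
An \emph{isotopy} is a smooth family of trace graphs. A \emph{trihedron} is a
pair of vertices joined by three edges. A \emph{trihedral move} deletes or
creates a small trihedron together with its $H$-images, which must be disjoint.
After a deletion the three edges below are joined to the three edges above, in
their order from left to right.
\ed
\end{definition}

This is the setting of \cite[Definition~4.1]{FK}, where isotopies also preserve
the levels, the monotonicity and the symmetry $\tau$. The last condition holds
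for $\tg(\hat\beta)$ because a half turn exchanges any two strands exactly
once. It persists under the moves. We do not assume that $G$ comes from an
actual rotation of a braid.

\begin{definition}\label{def:Section}
At a height without vertices, draw the bi-infinite word of levels in the
$(t,x)$-strip as a system of $n$ \emph{wires}. A point of level $k$ becomes a
\emph{crossing} of the wires in \emph{positions} $k$ and $k+1$. This wiring
diagram is a \emph{section} of $G$. The crossings cut the wires into
\emph{segments}. A \emph{triangle} consists of three crossings of levels
$k,k',k$ that are pairwise joined by segments. Its \emph{flip} is the braid
relation changing these levels to $k',k,k'$.
\ed
\end{definition}

Sections are the allowable sequences of Goodman and Pollack \cite{GP}, taken up
to commutations. The crossings of two given wires form one $\tau$-orbit.
When $z$ passes a vertex, a $\tau$-orbit of triangles is flipped. The wires
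continue through flips, so $H$ permutes them, and $\tau$ preserves each wire.
The $H$-orbits of wires are the components of the closed braid.
We allow these components to be numbered. The \emph{colour} of a wire is then the
number of its component, and all equivalences must preserve colours.
If the components are not numbered, all wires have the same colour.

\subsection{The recognition theorem}

A trace graph is given by its \emph{movie}, which consists of the word of the
section $z=0$, the list of flips for $0<z<1$ modulo $\tau$, and the image of one
crossing under $\zeta$. A flip is specified by a pair of wires and by the side,
left or right, of their crossing on which the triangle lies. If the graph has
$Q$ triple vertices in $\T$, the movie has size of order $N=Q+n^2$.
Time is measured on a random access machine with registers of $O(\log N)$ bits,
and each entry of the input occupies one register.

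\begin{theorem}\label{thm:Main}
Let $G,G'$ be trace graphs on $n$ strands with at most $Q$ triple vertices in
$\T$. A deterministic algorithm decides in time $C(Q+n^2)$ whether $G$ and $G'$
are related by isotopy and trihedral moves. Here $C$ is an absolute constant,
and the components may be numbered or not. The same bound holds for
recognition up to isotopy alone.
\end{theorem}

For a braid word $\beta$, let $\tg(\hat\beta)$ be the trace graph assembled
from one standard block for each letter, as in \cite[Lemma~2.2]{FK}.

\begin{corollary}\label{cor:Words}
For words $\beta,\beta'$ of length at most $l$ in the generators
$\sigma_i^{\pm1}$ of $B_n$, one can decide in time $Cn(l+n)$ whether
$\tg(\hat\beta)$ and $\tg(\hat\beta')$ are related by isotopy and trihedral
moves.
\end{corollary}

The dependence on $l$ is optimal. Indeed, the homology class of the trace graph
in $\T$ determines the exponent sum, so every letter must be read.
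The factor $n$ reflects the $2l(n-2)$ vertices of $\tg(\hat\beta)$. We do not
claim that it is necessary for an algorithm that avoids building the graph.

%=====================================================================
\section{Studying trace graphs in terms of their sections}

\subsection{A combinatorial description of isotopy}

As $z$ varies, a segment sweeps out a \emph{sheet}, and its two ends sweep out
monotonic paths in $G$, the \emph{sides} of the sheet. At a vertex, the sheets
of the old triangle end and those of the new triangle begin. The six
half-segments leaving the triangle continue through the flip. Thus a side can
be followed in $G$ by a local rule.

A sheet is \emph{short} if it begins and ends at vertices, and \emph{long}
otherwise. A section has finitely many segments modulo $\tau$. Hence a long
sheet is preserved by an element of $H$ that changes heights, and it is present
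at every height. A segment is called short or long according to its sheet.

An \emph{isomorphism} of trace graphs is an $H$-equivariant bijection of
vertices, edges and sheets that preserves incidences, levels, colours and the
local directions up, right and over. In particular it respects the six
\emph{ports}, or places for edges, at every vertex.

\begin{lemma}\label{lem:Isotopy}
{\bf (a)} Any equivariant choice of heights of the vertices of $G$ for which
all edges still go up is realized by an isotopy.

\noindent
{\bf (b)} Trace graphs are isotopic if and only if they are isomorphic.
\end{lemma}

\begin{proof}
For a fixed projection to the $(z,t)$-plane, the admissible $x$-coordinates
form a convex set. So we may assume that $|nx-2k+n|\leq1$ on all edges of
level $k$. This puts levels differing by at least 2 in the correct order for
any projection. For fixed heights of vertices, the conditions on
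$t$-coordinates are also convex. They say that edges meet at their vertices and
that the left side of each sheet is to the left of its right side. Hence
isomorphic graphs whose corresponding vertices have equal heights are isotopic
by linear interpolation.

The choices in (a) form a convex set too. Along a generic path in this set, the
only events are exchanges of two consecutive flips without a common edge, that
is, flips of disjoint triangles. Any triangle can be made small by moving its
first and last crossings towards the middle one. Nothing obstructs this, since
both right segments of the first crossing and both left segments of the last
one belong to the triangle. By the previous paragraph we may therefore assume
that the two flips take place in small disjoint disks. Then they can be
exchanged by an isotopy. This proves (a) and the part \emph{if} of (b).
The part \emph{only if} is clear.
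\end{proof}

\subsection{Eliminating trihedra}

From now on we identify isotopic graphs. The upper vertex of a trihedron undoes
the flip made at the lower one. Call a trihedron \emph{removable} if its
vertices are in different $H$-orbits. By Lemma~\ref{lem:Isotopy}, these are
exactly the trihedra that can be made small and deleted by a trihedral move.

\begin{definition}\label{def:Slide}
A trace graph is \emph{reduced} if it has no removable trihedra.
A \emph{reduction} of $G$ is a reduced graph obtained from $G$ by deleting
trihedra.

Suppose that three trace lines without vertices form a triangle in the sections
of $G$, and that any two $H$-images of this triangle are equal or disjoint.
A \emph{slide} flips all these images at all heights.
\ed
\end{definition}

\begin{lemma}\label{lem:Reduction}
Let $\bar G,\bar G'$ be any reductions of $G,G'$. Then $G,G'$ are related by
trihedral moves if and only if $\bar G,\bar G'$ are related by slides.
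\end{lemma}

\begin{proof}
Create a trihedron on the three lines of a slide. These lines now pass through
a chain of vertices $\dots,v,w,gv,gw,\dots$, where $g$ generates the stabilizer
of the triangle. Deleting the trihedron $(w,gv)$ performs the slide.
This proves the part \emph{if}.

For the converse we use the diamond argument. Consider deletions of two
different orbits of trihedra. If they have no common vertices, they commute.
Otherwise they are represented by trihedra $(u,v)$ and $(v,w)$.
If $w\notin Hu$, the two results are isomorphic, the remaining vertex $w$
corresponding to the remaining vertex $u$. If $w\in Hu$, we have a chain as
above, and the results differ by a slide. Moreover, a slide involves only lines
without vertices, so it commutes with any deletion available before the slide.
Therefore graphs related by slides have reductions related by slides.

Induction on the number of vertices now shows that all reductions of one graph
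are related by slides. Graphs that differ by a trihedral move have a common
reduction, and the lemma follows.
\end{proof}

\begin{example}\label{ex:Trivial}
{\bf (a)} Take four vertical strands. Their trace graph has no vertices, and its
circles of level 1 in $\T$ correspond to the sides of the convex hull of the
four points. If the hull is a quadrilateral in one case and a triangle in
another, the two reduced graphs are not isotopic. Moving one point across a
diagonal shows that they differ by a slide. So slides cannot be omitted from
Lemma~\ref{lem:Reduction}.

\noindent
{\bf (b)} The word $\sigma_1\sigma_3\sigma_1^{-1}\sigma_3^{-1}$ is trivial in
$B_4$. Its movie has 8 flips, and cyclically consecutive flips involve different
triples of wires. Any two triples of four wires share a pair, so there are no
trihedra. By Lemma~\ref{lem:Reduction}, this graph is not related to those in
(a) by trihedral moves.
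\end{example}

%=====================================================================
\section{Splitting a trace graph into pinned and free parts}

\subsection{Pinned components and their terminals}

\begin{definition}\label{def:Pinned}
A trace line is \emph{pinned} if it contains a vertex or is preserved by an
element of $H\setminus L$. Otherwise it is \emph{free}. The same words apply to
crossings. The pinned lines form the \emph{pinned part} of $G$, which is a union
of connected components of the lifted graph $G$.
A \emph{terminal} is a side of a long sheet that lies in the pinned part.
In a section we mark it by a point on the long segment, close to the
corresponding end.
\ed
\end{definition}

A slide involves only free lines. Indeed, if $g\in H\setminus L$ preserves one
of its three lines, then $g$ preserves the triangle. It keeps the order of the
three crossings, so it fixes each of them. Then all their levels equal $n/2$,
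which is impossible. The inverse of a slide is a slide, so slides change
neither the pinned part nor the set of terminals.

For a component $K$ of $G$, let $K_z$ be the part of a section formed by the
crossings of $K$ and the short segments between them. Call $K$ \emph{narrow} if
$K_z$ is finite, and \emph{wide} otherwise.

\begin{lemma}\label{lem:Components}
{\bf (a)} Each $K_z$ is connected. If a pinned component has no terminals, then
it is the whole graph $G$.

\noindent
{\bf (b)} Distinct wide components have distinct minimal levels. In particular,
each wide component is preserved by $L$.
\end{lemma}

\begin{proof}
{\bf (a)} Remove all long segments from the sections. The sides of a short sheet
start at the same vertex, so each remaining connected piece belongs to one
component of $G$. The segments of a flipped triangle are short before and after
the flip, so the pieces neither merge nor split as $z$ varies. Hence the pieces
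are exactly the graphs $K_z$. If $K$ is pinned and has no terminals, no segment
leaves $K_z$, and $K_z$ is the whole section.

{\bf (b)} An infinite $K_z$ contains two crossings that differ by a power of
$\tau^2$. So it is periodic and separates the two boundary lines of the strip.
Of two wide components, one, say $K$, separates the other, $K'$, from the line
$x=-1$ in all sections. Take a crossing of $K'_z$ of level $k$. The straight
path under it to $x=-1$ meets $K_z$, so $K$ has an edge of level less than $k$.
\end{proof}

\subsection{A canonical order of terminals}

For distinct points $p,q$ of a wiring diagram, write $p<q$ if some path from $p$
to $q$ in the diagram always goes to the right. Let $h(p)$ be the position of
$p$, where a crossing of level $k$ has position $k+\frac12$. Points of equal
position are comparable. So are points whose $t$-coordinates differ by more than
$\pi$, because their wires coincide or cross in between.

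\begin{definition}\label{def:Order}
Write $p\prec q$ if either $p<q$, or $p,q$ are incomparable and $h(p)<h(q)$.
The \emph{sign} of a wire at a terminal $p$ is $+$, $0$ or $-$ if the wire
passes over, through or under $p$, respectively. The \emph{row} of a wire
consists of its colour and its signs at all terminals.
The \emph{sign table} is the multiset of the $n$ rows.
\ed
\end{definition}

The order $\prec$ is familiar from the theory of planar lattices \cite{KR}.

\begin{lemma}\label{lem:Order}
{\bf (a)} The relation $\prec$ is a total order.

\noindent
{\bf (b)} On terminals and free crossings, the orders $<$ and $\prec$ do not
depend on the section. The group $H$ preserves $<$, and $L$ preserves $\prec$.
The sign table does not depend on the section either.

\noindent
{\bf (c)} Slides preserve both orders of terminals and the sign table.
\end{lemma}

\begin{proof}
{\bf (a)} It suffices to exclude a cycle $p\prec q\prec r\prec p$.
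If at least two of these relations come from $<$, we contradict the
transitivity of $<$. If none does, we get $h(p)<h(p)$. So let $p<q$, and let $r$
be incomparable with both points, with $h(q)<h(r)<h(p)$. A path from $p$ to $q$
contains a point $y$ with $h(y)=h(r)$. Then $r\leq y<q$ or $p<y\leq r$,
a contradiction.

{\bf (b), (c)} Inside a triangle, each of the three segments entering from the
left is connected by a rightward path with each of the three segments leaving to
the right. This holds before and after a flip. So a flip preserves $<$ on points
outside the triangle. It also preserves their positions and the signs of wires
at them. Terminals lie outside the triangles flipped at vertices or by slides,
and free crossings lie outside those flipped at vertices. Finally, $H$ maps
sections to sections and keeps the direction of $t$, while $L$ also keeps
positions.
\end{proof}

Suppose that there are terminals. Number them consecutively in the order
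$\prec$ by their \emph{ranks} $\rk(p)\in\Z$, which are defined up to a common
shift. The group $L$ acts on ranks by translations, and $\tau^2$ adds some
$M>0$ with $M=O(n^2)$. Put
$$\theta(p)=\rk(p)+\rk(\tau p).$$
If $p<q$, then $\tau p<\tau q$, so $\theta(p)<\theta(q)$. Since
$\theta(\tau p)=\theta(p)+M$, there is a homomorphism $\chi:H\to\Z$ with
\begin{equation}\label{eq:chi}
\theta(gp)=\theta(p)+\chi(g)\quad\text{for all }g\in H,\qquad \chi(\tau)>0.
\end{equation}

%=====================================================================
\section{Combinatorial encoding of trace graphs up to slides}

\subsection{Positive roots of the half twist}

The next lemma will handle wires that no terminal separates. Let
$\Delta\in B_k$ be the positive half twist, and let a bar denote the
automorphism $\sigma_i\mapsto\sigma_{k-i}$, so that $\Delta x=\bar x\Delta$.
We use Garside's results \cite{Gar} that equal positive words are related by
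commutations and braid relations, that positive braids have greatest common left
divisors, that every $\sigma_i$ divides $\Delta$, and that any braid becomes
positive after multiplication by a power of $\Delta^2$. The second half of the
proof is an argument of Digne and Michel \cite{DM} on cyclic conjugacy.

\begin{lemma}\label{lem:Roots}
Let $m$ be odd, and let $v,v'$ be positive words such that
$$v\,\bar v\,v\cdots v=v'\,\bar v'\,v'\cdots v'=\Delta,$$
with $m$ factors in each product. Then $v$ can be turned into $v'$ by
commutations, braid relations and shifts $\sigma_iu\mapsto u\bar\sigma_i$.
These operations can be chosen to induce any given bijection between the
components of the closures of $v\Delta$ and $v'\Delta$ that preserves their
numbers of strands.
\end{lemma}

\begin{proof}
The braids $y=v\Delta$ and $y'=v'\Delta$ have the central $m$-th power
$\Delta^{m+1}$. By the theorem of Ker\'ekj\'art\'o and Eilenberg, see
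\cite[Theorem~4.1]{GM}, a braid with a central power is conjugate to a power of
$\sigma_1\cdots\sigma_{k-1}$ or of $\sigma_1^2\sigma_2\cdots\sigma_{k-1}$, that
is, to a rigid rotation of a configuration of points. By the exponent sum, the
angle for $y$ and $y'$ is $(m+1)\pi/m$, so the rotation has order $m$.
If $m>1$, an invariant configuration consists of regular $m$-gons, together with
their common centre when $m$ does not divide $k$. Such configurations with
numbered polygons form a connected space. So do arbitrary configurations of
numbered points, which covers $m=1$. Hence $yx=xy'$ for a braid $x$ inducing
the given bijection. We may take $x$ positive, and then $v\bar x=xv'$.

Let $\sigma_i$ be a common left divisor of $x$ and $v=\sigma_iu$. The same
equation holds for $u\bar\sigma_i$ and the shorter braid $\sigma_i^{-1}x$, and
the shift conjugates $y$ by $\sigma_i$. So it remains to show that
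$\gcd(x,v)=1$ implies $x=1$. Denote by $v_j,v'_j$ the products of the first $j$
factors above, and by $F$ the bar automorphism. Then $v_jF^j(x)=xv'_j$, so
$\gcd(x,v_{j+1})$ divides
$$\gcd\bigl(v_jF^j(x),\,v_jF^j(v)\bigr)=v_j.$$
By induction $\gcd(x,v_j)=1$ for all $j$. Since $v_m=\Delta$, we get $x=1$.
\end{proof}

\subsection{Reconstructing the free part}

\begin{definition}\label{def:Matching}
An $H$-equivariant isomorphism between the pinned parts of $G$ and $G'$ that
respects ports, levels and colours induces a bijection of terminals. We call it a
\emph{matching} if this bijection preserves the order $\prec$ and the sign table.
\ed
\end{definition}

\begin{proposition}\label{prop:Classification}
{\bf (a)} Two trace graphs with pinned lines are related by slides if and only
if there is a matching between them.

\noindent
{\bf (b)} In a trace graph without pinned lines, all trace lines have the same
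stabilizer in $H$. Two such graphs are related by slides if and only if they have
the same stabilizer and the same number of wires of each colour.
\end{proposition}

\begin{proof}
{\bf (a)} The part \emph{only if} follows from Lemma~\ref{lem:Order}c.
Suppose that there is a matching. If there are no terminals, then all lines are
pinned and all sheets are short, so the matching is an isomorphism. Otherwise we
identify the terminals of $G$ and $G'$. Then the graphs have the same $\theta$
and $\chi$. We shall bring their free parts to the same form.

\smallskip\noindent
\emph{Step 1: arcs and cables.}
Cut the wires at the terminals, and call the pieces without pinned crossings
\emph{arcs}. They consist of free crossings and parts of long segments, so they
do not depend on the section. Every free crossing lies on two arcs.
The matching identifies the arcs that have endpoints. Indeed, the sign table
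shows which terminals lie on one wire, $\prec$ orders them along this wire, and
the pinned part shows at which of them an arc begins.

The other arcs are whole wires. On a wire without terminals, either all
crossings are free or all are pinned. Any two wires cross, so only one of these
two kinds can occur in a given graph, and the pinned part shows whether the
second kind does. Group the arcs that are whole wires into \emph{cables}, two
wires being in one cable if they have equal signs at all terminals. The matching
gives an equivariant bijection between the cables of $G$ and $G'$ that preserves
the number of wires of each colour. If two arcs on distinct wires are not in one
cable, then their wires have different signs at some terminal, and hence at all
its $\tau$-images.

\smallskip\noindent
\emph{Step 2: schedules.}
Call the values of $\theta$ \emph{moments}, and the open intervals between
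consecutive moments \emph{gaps}. The group $H$ acts on them by \eqref{eq:chi}.
Place each terminal $p$ at the moment $\theta(p)$. A \emph{schedule} places the
free crossings in gaps, equivariantly, so that the place of a terminal or free
crossing never decreases along $<$. For instance, we may place a crossing $c$ in
the gap following $\max\{\theta(p):p<c\}$.

A schedule extends to a choice of $t$-coordinates increasing along $<$ on a whole
section. So the section can be redrawn with terminals and free crossings in
their places. In this drawing, the sign of a wire at $p$ tells whether the wire
is over or under $p$ at the moment $\theta(p)$. The position of an arc at a
moment is the position of one of its segments, so it depends only on the
schedule.

\smallskip\noindent
\emph{Step 3: boxes.}
The stabilizer of each gap is $\ker\chi$. The free crossings of a given level in
a gap form a finite chain for $<$, so $L\cap\ker\chi$ fixes them.
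If $\ker\chi\subset L$, a \emph{box} will mean a gap with all arcs running
over it.

Now suppose that $\ker\chi$ contains an element $\rho\notin L$. The free
crossings in a gap whose levels satisfy $|k-n/2|\leq1/2$ form a finite chain
preserved by $\rho$. Each of them would be fixed by $\rho$ and hence pinned, so
there are none. Thus no arc passes from one side of the middle position
$(n+1)/2$ to the other. There are no cables, since $\tau$ reverses the positions
along a wire. In this case each gap gives two boxes, formed by the arcs under
the middle position and by those over it, and $\rho$ exchanges them.

In both cases corresponding boxes of $G$ and $G'$ contain corresponding arcs and
cables, and the stabilizer of a box fixes all its crossings. List the arcs of a
box by position. Its crossings spell a word in transpositions of neighbours in
this list. The word is reduced, because successive crossings of two wires differ
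by $\tau$ and lie in different gaps. By Matsumoto's theorem \cite{Mat}, two
reduced words of one permutation are related by commutations and braid relations.
A commutation does not change the graph. The three letters of a braid relation
are pairwise joined by segments, so they form a triangle. Its distinct $H$-images
lie in different boxes, so flipping them is a slide, and the schedule remains
valid. Hence \emph{slides can replace the word of a box by any reduced word of
the same permutation}, simultaneously in the orbit of this box.

\smallskip\noindent
\emph{Step 4: pushing crossings.}
Two arcs are \emph{separated} at a moment if they have different signs at some
terminal placed at this moment. Suppose that the last letter of a box crosses
two arcs that are not separated at the right end of the gap. Then both arcs
continue into the next gap. We may \emph{push} this crossing there, together with
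its $H$-images. This changes only the schedule.

The classes of arcs that are not separated at the right end of a box are
intervals in its list. So the permutation of the box has a reduced word $wu$,
where $w$ crosses only arcs of different classes and $u$ crosses only arcs of the
same class. After Step~3, all letters of $u$ can be pushed. A crossing of arcs
that are not in one cable can be pushed only a bounded number of times, because
the terminals with different signs for their wires recur periodically.
There are finitely many orbits of crossings. So we reach a state where every
such crossing lies in a gap at whose right end its arcs are separated.

In this state, let $a,b$ be arcs present at a moment $s$ and not in one cable.
Let $s'\leq s$ be the last moment at which they are separated. It exists, since
they are separated when the later of them begins, and periodically if both are
whole wires. The arcs do not cross between $s'$ and $s$. Hence their order at $s$
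is determined by their signs at $s'$. It follows that the wires of each cable are
consecutive in the list at every moment. It also follows that corresponding
boxes of $G$ and $G'$ have the same permutation, up to permutations inside cables.

\smallskip\noindent
\emph{Step 5: crossings inside cables.}
By Step~3, write the word of each box as a word that is common to $G$ and $G'$
and moves each cable as a ribbon, followed by the crossings inside cables.
These inner crossings can be pushed to the next gap, and then moved past its
common word by Step~3. So they can travel along their cables.

The stabilizer of a cable contains $\tau$. Choose an element $\eta$ of this
stabilizer with the least positive $\chi(\eta)$. Since there is a cable,
$\ker\chi$ lies in $L$ and fixes all free crossings. We have $\tau=\eta^m$
modulo $\ker\chi$, so $\eta\notin L$ and $m$ is odd. Gather the inner crossings
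of each $\eta$-period in one box, using the same boxes for $G$ and $G'$.
They spell $\cdots v\,\bar v\,v\,\bar v\cdots$. The product of $m$ consecutive
factors is $\Delta$, because any two wires cross once in a $\tau$-period.

Braid relations in $v$ are slides. Pushing the last letter of $v$ through one
$\eta$-period is the inverse of a shift from Lemma~\ref{lem:Roots}.
The components of the closure of $v\Delta$ are the $\eta$-orbits of wires in the
cable, and distinct ones lie in distinct $H$-orbits. So Lemma~\ref{lem:Roots}
makes $v$ equal to the word of the corresponding cable of $G'$, with the correct
colours. Do this for one cable in each $H$-orbit, and transport the operations
to the other cables by $H$.

Now the words of all boxes coincide. So the matching extends equivariantly to
the free lines and long sheets. The extension preserves levels, because positions
propagate through crossings, starting from the terminals. Thus it is an
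isomorphism.

\smallskip\noindent
{\bf (b)} All crossings are free. By Lemma~\ref{lem:Order} we may define ranks,
$\theta$ and $\chi$ using crossings instead of terminals. Apply the chain
argument of Step~3 to the crossings with $\theta$ in a bounded interval. Since
all levels occur, it shows that $\ker\chi\subset L$ and that $\ker\chi$ fixes all
crossings. So $\ker\chi$ is the stabilizer of every trace line, and slides do not
change it. This subgroup determines the generator $\eta$ of $H/\ker\chi$ and the
odd number $m>0$ with $\tau=\eta^m$. The section is then
$\cdots v\,\bar v\,v\,\bar v\cdots$ as in Step~5. Braid relations in $v$ are
slides and shifts do not change the graph, so Lemma~\ref{lem:Roots} finishes the
proof.
\end{proof}

%=====================================================================
\section{Recognizing trace graphs in linear time}\label{sect:Recognizing}

We store a periodic object by one representative of each orbit, recording with
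each incidence the relevant element of $H$. Searches are run in the finite
quotients. All integers that occur have $O(\log N)$ bits.

Radix sorting \cite{AHU} assigns integer \emph{names} to words of total length
$O(N)$ in time $O(N)$, so that two words have the same name exactly when they
are equal. The least rotation and the least period of a cyclic word can be found
in linear time \cite{Boo,KMP}. So we can also name all rotations of cyclic words
of total length $O(N)$: use the name of the least rotation and the offset modulo
the period. Each round of naming below is done once, jointly for all components
of both graphs.

\subsection{Computing a reduction and its sign table}

\begin{lemma}\label{lem:ComputeReduction}
A reduction of $G$, its section $z=0$, its pinned components and its terminals
can be computed in time $O(N)$.
\end{lemma}

\begin{proof}
Playing the movie gives all vertices, edges and sheets at constant cost per flip.
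The given image of one crossing under $\zeta$ extends to the whole section by a
graph search. We can test in constant time whether a vertex is the lower end of a
removable trihedron. A deletion splices three pairs of edges, and only the lower
ends of the new edges have to be tested again. A deletion also unites three pairs
of sheets. We record these pairs and resolve them by one graph search at the end.

The remaining vertices keep their heights. The crossings of the section $z=0$
correspond to the intersections of representative edges with integer heights,
and there are $n(n-1)/2$ of them modulo $\tau$. Its segments are found by running
along the two sides of each sheet. Following the sheets and trace lines in the
quotient shows which of them are long or pinned.
\end{proof}

\begin{lemma}\label{lem:ComputeTable}
In time $O(N)$ we can compute the ranks of terminals in $G,G'$ and give each
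terminal a label, so that a translation of ranks identifies the two sign tables
if and only if it preserves the labels. Here both graphs are assumed to have the
same period $M$.
\end{lemma}

\begin{proof}
Consider the crossings and terminals of the section $z=0$ to the right of a fixed
value of $t$. Repeatedly take the one of least position among those with no
remaining predecessor for $<$. This is the $\prec$-least remaining item.
After an item of position $h$, the next one has position at least $h-1$, because
only immediate successors become newly available. So it can be found by scanning
the positions from $h-1$ in increasing order. In $j$ steps, the total scanning
time and the total variation of position are $O(j+n)$. Points more than $\pi$
apart are comparable, so $O(n^2)$ steps list a full period of consecutive
terminals.

During this sweep, maintain the current order of the wires. Between consecutive
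items of positions $h,h'$, a wire can change its sign only if its position is
within distance $\frac12$ of the interval between $h$ and $h'$. Call a terminal
an \emph{event} of a wire if the sign of the wire there is zero or differs from
its sign at the previous terminal. We have shown that all wires together have
$O(n^2)$ events in a period, and that the sweep finds them in time $O(n^2)$.
Every wire has events, since $\tau$ reverses signs.

Encode a row by the cyclic word that lists, for each event in a period, the
colour, the sign and the distance in rank to the next event. Name all rotations
of these words. Label a terminal $p$ by the multiset of the names of rotations
starting at $p$, taken over all wires with an event at $p$. These multisets are
sorted and named in time $O(N)$. A row is determined by any one of its events and
the rotation starting there. So the labels and the sign table determine each
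other, in a way that commutes with translations.
\end{proof}

\subsection{Recognizing pinned components}

In this subsection $G$ and $G'$ either both have no terminals, or have the same
$\chi$. Call an isomorphism $K\to K'$ of pinned components \emph{admissible} if
it respects ports, levels and colours, if $K,K'$ have the same stabilizer in $H$
and the isomorphism commutes with it, and if it adds the same integer to the
ranks of all terminals of $K$. This integer is its \emph{offset}.

A wide component has no preferred base point. We shall find in it a canonical
lattice of base points. The first step adapts the right attractors of
\cite[Definition~3.6]{FK}.

\begin{lemma}\label{lem:Lattice}
For a wide component $K$, one can construct in time linear in the size of $K/L$
an $L$-invariant set $\Omega$ of marks on the vertices of $K$, at most six on
each vertex, with a simply transitive action of $\Z^2$ commuting with $L$.
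Admissible isomorphisms respect this construction.
\end{lemma}

\begin{proof}
\emph{A connected plane graph.}
Attach to $K_z$ a small stub at each end of a long segment that lies in $K_z$.
Each crossing then has four corners. Walk from left to right along the boundary
of the complementary region containing the line $x=-1$. By
Lemma~\ref{lem:Components}, this gives one bi-infinite sequence of corners.
Consecutive corners are separated by a short segment or by a stub.

The six half-segments leaving a flipped triangle bound six outer \emph{sectors}.
A flip replaces one corner by two, or two corners by one, in each sector.
So, as $z$ varies, the corners of the walk draw an $L$-periodic trivalent graph
in a plane, with edges monotonic in $z$. Its vertices are sectors at vertices of
$K$. Whenever two of these sectors at the same vertex are separated by a stub,
join them by a horizontal edge. Denote the resulting plane graph by $P$.

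The graph $P$ is connected. Indeed, every edge can be continued to the height
$0$. Two consecutive corners separated by a short segment meet when this segment
disappears. Two corners separated by a stub are joined at the next vertex of
their trace line. Moreover, $P$ and the cyclic orders of edges at its vertices
are obtained from $K$ by local rules, starting from the corner under any edge of
minimal level. So admissible isomorphisms respect $P$.

\smallskip\noindent
\emph{Parallel lines.}
Map each vertex of $P$ to the upper end of its rightmost ascending edge.
The cycles of this map are disjoint simple curves on the quotient torus, with
positive winding in $z$. So they are parallel, and their lifts form a sequence of
lines $R_i$, $i\in\Z$, numbered from left to right.

The part of $P$ in the closed strip between $R_i$ and $R_{i+1}$ is connected,
since a path leaving the strip can be rerouted along its boundary. In this part,
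send each vertex outside $R_{i+1}$ along the first edge, in the local order, that
decreases the distance to $R_{i+1}$. We get a forest rooted in $R_{i+1}$.
For a vertex $v\in R_i$, let $f(v)$ be its root. Distinct trees are disjoint, so
$f:R_i\to R_{i+1}$ is non-decreasing by planarity.

\smallskip\noindent
\emph{The lattice.}
Let $\Omega$ consist of the vertices of $\bigcup R_i$ whose images in $P/L$ are
periodic under $f$. Then $f$ is a bijection of the non-empty set $\Omega$.
So it maps $\Omega\cap R_i$ onto $\Omega\cap R_{i+1}$ preserving the order.
Hence $f$ commutes with the map $u$ sending a point of $\Omega$ to the next point
of $\Omega$ up its line. The maps $u,f$ generate the required action.
The whole construction takes a bounded number of searches in $P/L$.
\end{proof}

\begin{lemma}\label{lem:CompareComponents}
The following can be done in total time $O(N)$.

\noindent
{\bf (a)} Name the narrow pinned components of $G,G'$ so that two of them have the
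same name if and only if there is an admissible isomorphism between them.

\noindent
{\bf (b)} For each pair of wide components $K\subset G$, $K'\subset G'$ with the
same minimal level, find all admissible isomorphisms $K\to K'$ modulo $L$.
Each is given by the image of one vertex and, if there are terminals, by its
offset.
\end{lemma}

\begin{proof}
A narrow component has finitely many terminals. So its stabilizer lies in the
cyclic group $\ker\chi$ and contains $L\cap\ker\chi$, which fixes all terminals.
A component without vertices is a single line. We name it by its level, its
colours, its stabilizer and the differences of ranks of its four terminals.
From now on $K$ has vertices. Denote by $L_K$ its stabilizer in $L$.

\smallskip\noindent
\emph{Making admissibility local.}
Label the edges of $K$ by their levels and colours. Suppose that the stabilizer
of $K$ in $H$ is larger than $L_K$. Put $\rho=\tau$ if $K$ is wide, and let
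$\rho$ be the generator of $\ker\chi$ that increases heights if $K$ is narrow.
Join each vertex $v$ to $\rho v$ by an extra directed edge, using new ports.
An isomorphism respects these edges exactly when it commutes with $\rho$.

If there are terminals, assign a terminal $p(v)$ to each vertex $v$ of $K$ as
follows. If terminals pass through $v$, take the first of them in a fixed order
of the six half-segments at $v$. Otherwise copy $p$ from the neighbour at the
first port that decreases the distance to such vertices. Label each directed edge
$vw$ by $\rk p(w)-\rk p(v)$. At $v$, also record $\rk q-\rk p(v)$ for every
terminal $q$ through $v$. Since $K$ is connected, an isomorphism preserves these
labels exactly when it adds a constant to all ranks. Thus admissible isomorphisms
are the $L_K$-equivariant isomorphisms of labelled graphs with ports.

\smallskip\noindent
\emph{Converting a graph into an array.}
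For a wide component take $\Omega$ from Lemma~\ref{lem:Lattice} and put $d=2$.
For a narrow component let $\Omega$ mark the successive vertices on its
$\prec$-first terminal, and put $d=1$. In both cases $\Omega$ is canonical and
is identified with $\Z^d$ up to translation. The group $L_K$ acts on it by
translations, through a monomorphism $\lambda:L_K\to\Z^d$ with finite cokernel.
Admissible isomorphisms induce translations of $\Z^d$, and they exist only if the
two monomorphisms $\lambda$ agree.

Attach the marks to $K$ as leaves, using a separate port for each sector.
Send every vertex of $K$ through the first port that decreases the distance to
$\Omega$. This splits the graph into finite trees rooted at the marks. Number the
vertices of each tree by depth-first search in the order of ports.
The \emph{record} of $\omega\in\Omega$ lists, for each vertex of its tree, all
labels and the following data for each occupied port: the displacement in $\Z^d$
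from $\omega$ to the root of the neighbour, the number of this neighbour in its
own tree, and its port. The records reconstruct the labelled graph. So, when the
monomorphisms $\lambda$ agree, a translation extends to an admissible isomorphism
if and only if it preserves the records. The total length of records modulo $L_K$
is linear in the size of $K/L_K$. Replace the records by their names.

\smallskip\noindent
\emph{Comparing arrays.}
For $d=1$ we get a cyclic word indexed by $\Z/\lambda(L_K)$. The name of its
least rotation is the name required in (a).

For $d=2$ we use the method of Bird and Baker \cite{Bir,Bak}. Choose a basis
$(a,0),(c,b)$ of $\lambda(L)$ with $a,b>0$. Then $ab=|\Omega/L|$, and each
horizontal line of either array is a cyclic word of length $a$. Name all
rotations of $b$ consecutive lines of the first array and of $2b$ consecutive
lines of the second. The unrotated lines of the first array give a word of $b$
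names. For each of the $a$ horizontal shifts, the second array gives a word of
$2b$ names. Find all occurrences of the former word in the latter in time $O(b)$
by \cite{KMP}. An $a\times b$ rectangle is a fundamental domain of $\lambda(L)$.
So we obtain all required translations modulo $\lambda(L)$ in time $O(ab)$.
The offset of each is read from $p(v)$ for one vertex $v$ and its image.

By Lemma~\ref{lem:Components}b, each wide component takes part in at most one
comparison. Hence the total time is $O(N)$.
\end{proof}

\subsection{Recognizing trace graphs up to trihedral moves}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Replace $G,G'$ by their reductions using Lemma~\ref{lem:ComputeReduction}.
By Lemma~\ref{lem:Reduction}, we must decide whether they are related by slides.
The answer is negative if only one of them has pinned lines, or only one has
terminals. If neither has pinned lines, apply
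Proposition~\ref{prop:Classification}b. The stabilizer is found by following one
trace line in the quotient. If both have pinned lines but no terminals, they are
connected and wide by Lemma~\ref{lem:Components}a, and
Lemma~\ref{lem:CompareComponents}b decides whether they are isomorphic.

In the remaining case we look for a matching. Compute the ranks, and check that
$\tau^2$ and $\zeta$ translate them by the same amounts in both graphs. Let
$M_0\Z\supset M\Z$ be the group of translations of ranks induced by $L$.
Check also that the wide components of $G$ and $G'$ have the same minimal levels,
and pair them accordingly. Give each terminal $p$ a letter consisting of
\begin{itemize}
\item the integer $\rk(\tau p)-\rk(p)$;
\item the label of $p$ from Lemma~\ref{lem:ComputeTable};
\item the name of the narrow component whose first terminal is $p$, if there is
one.
\end{itemize}
We get two cyclic words of length $M$. We claim that a matching adding $s$ to all
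ranks exists if and only if
\begin{enumerate}
\item the rotation by $s$ takes the first word to the second, and
\item each pair of wide components has an admissible isomorphism whose offset is
congruent to $s$ modulo $M_0$.
\end{enumerate}
Both conditions are clearly necessary. Suppose that they hold, and let $\psi$ be
the bijection of terminals that adds $s$ to ranks. It commutes with $L$, and by
(1) it commutes with $\tau$ and preserves the sign table. On the terminals of
each pinned component, $\psi$ is induced by an admissible isomorphism. This
follows from (1) for a narrow component. For a wide component it follows from
(2), after composing with an element of $L$. Choose such an isomorphism for one
component in each $H$-orbit. It commutes with the stabilizer, so it extends
equivariantly over the orbit. Every pinned component has terminals, so these
isomorphisms give a bijection of the pinned parts inducing $\psi$.
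This is a matching, and the claim is proved.

All residues $s$ satisfying (1) are found in time $O(M)$ by \cite{KMP}.
To test (2), count for each residue modulo $M_0$ the pairs of wide components
that admit it. The lists from Lemma~\ref{lem:CompareComponents}b have total
length $O(N)$, so this takes time $O(N)$.
Proposition~\ref{prop:Classification}a now gives the answer.

For recognition up to isotopy alone, omit the reduction and declare all trace
lines pinned. The long sheets then join consecutive terminals on wires, so a
matching is the same as an isomorphism. The algorithm above finds one if it
exists, and Lemma~\ref{lem:Isotopy}b applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Words}]
In the blocks of \cite[Lemma~2.2]{FK} the strands start on a circle. After an
isotopy they start at the vertices of a regular $n$-gon. The initial section is
obtained in time $O(n^2)$ by sorting the chords by direction. A letter exchanges
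two neighbouring points. The crossing of their wires then passes through the
other $n-2$ wires, to the left or to the right according to the sign of the
letter. This gives $n-2$ flips, which are written down in time $O(n)$. Each
letter turns the chord between two given strands by an explicit multiple of
$\pi/n$, and adding these angles gives the image of one crossing under $\zeta$.
So the movie is built in time $O(nl+n^2)$, and Theorem~\ref{thm:Main} applies
with $Q=2l(n-2)$.
\end{proof}

%=====================================================================
\end{document}
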